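\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ct}{\mathcal T}
\newcommand{\cc}{\mathcal C}
\newcommand{\y}{\mathbf y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Modtc}{\mathrm{Mod}\text{-}\ct^c}
\newcommand{\ri}{\longrightarrow}
\newcommand{\dlim}[1]{\varprojlim\nolimits^{#1}}
\newcommand{\mup}{\boldsymbol\mu_p}
\DeclareMathOperator{\Hom}{Hom}
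\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pgldim}{pgldim}

\begin{document}

\title[Brown representability for motivic spectra]
{The limits of Brown representability in motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a noetherian scheme of finite dimension, and $\SH(S)$ its
motivic stable homotopy category. If $S$ is covered by spectra of
countable rings, a theorem of Voevodsky and Naumann--Spitzweck says that
cohomology theories on finite motivic spectra, and maps between such
theories, are representable. The hypothesis excludes the complex numbers.

We determine exactly when the conclusions hold. All maps between
represented theories are representable if and only if the rings are
countable. All theories are representable if and only if the rings have
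cardinality at most $\aleph_1$. The same is true rationally and after
completion at any prime. In particular $\SH(\C)$ is not a Brown category,
and the representability of its cohomology theories is equivalent to the
continuum hypothesis. The method also produces a pro-homotopy type that
does not come from any inverse system of spaces.
\end{abstract}

\keywords{Brown representability, motivic spectra, pure global dimension,
derived limits, pro-homotopy}

\maketitle

\tableofcontents

\section*{Introduction}

This introduction assumes some familiarity with triangulated categories,
but very little with motives. We first recall the representability problem
and the general results about it. We then turn to motivic spectra and the
questions left open there. We finish with our answers and the idea behind
them. A reader who knows \cite{CKN} can start at Theorem~\ref{T:voev}.

Brown \cite{Brown} and Adams \cite{Adams} proved that a cohomology theory
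defined only on finite spectra is represented by a spectrum, and that a map
of such theories is represented by a map of spectra. This is what allows
one to construct a spectrum by writing down its cohomology groups, as in
the Landweber exact functor theorem. Both statements make sense in any
compactly generated triangulated category.

\begin{notation}
Let $\ct$ be a compactly generated triangulated category, and $\ct^c$ its
subcategory of compact objects. We write $\Modtc$ for the abelian category
of contravariant additive functors from $\ct^c$ to abelian groups. If $H$
is such a functor, $v\in H(a)$ and $h:d\ri a$, we write $vh$ for $H(h)(v)$.
We call $H$ \emph{homological} if it takes triangles to long exact
sequences. Each $X\in\ct$ gives a homological functor
$\y X=\ct(-,X)|_{\ct^c}$.

The \emph{pure global dimension} $\pgldim\ct$ is the supremum of the
projective dimensions of the homological functors. By
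\cite[Prop.~11.2]{Bel}, one gets the same number using only the functors
$\y X$. Following \cite{CKN}, we name the two halves of Brown
representability as follows.
\begin{description}
\item[{[BRO]}] Each homological functor is isomorphic to some $\y X$.
\item[{[BRM]}] The functor $\y:\ct\ri\Modtc$ is full.
\end{description}
If both hold, $\ct$ is called a \emph{Brown category}.
\end{notation}

The positive results come from two theorems.

\begin{theorem}[Neeman \cite{Nee97}, Beligiannis
{\cite[11.8 and 11.12]{Bel}}]\label{T:NB}
The category $\ct$ satisfies {\rm[BRM]} if and only if $\pgldim\ct\leq1$.
It satisfies {\rm[BRO]} if $\pgldim\ct\leq2$.
\end{theorem}

\begin{theorem}[Gruson--Jensen \cite{GJ}, Simson \cite{Simson}]\label{T:GJ}
If a skeleton of $\ct^c$ has at most $\aleph_t$ morphisms, with $t$ finite,
then $\pgldim\ct\leq t+1$.
\end{theorem}

The first failure of [BRM] is due to Keller and appears in \cite{Nee97}.
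The first failure of [BRO] was found by Christensen, Keller and Neeman
\cite{CKN}. They proved that the derived category of a hereditary ring
satisfies [BRO] exactly when the ring has pure global dimension at most
$2$, and they took their examples from Baer and Lenzing \cite{BL}. Since
then, Muro and Ravent\'os \cite{MR} have developed an obstruction theory,
which also covers transfinite versions of the problem. Bird \cite{Bird} has
studied how the Brown property passes along definable functors.

Now let $S$ be a non-empty noetherian scheme of finite Krull dimension, and
let $\SH(S)$ be its motivic stable homotopy category \cite{MV,Voe98}. This
is the category in which motivic cohomology, homotopy $K$--theory and
algebraic cobordism are represented. Define the \emph{size} of $S$ to be
the least infinite cardinal that bounds the cardinalities of the coordinate
rings of its affine open subsets. The next theorem is due to Voevodsky
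\cite{Voe98}, and its proof was published by Naumann and Spitzweck
\cite{NS}.

\begin{theorem}\label{T:voev}
If $S$ has size $\aleph_0$, then $\SH(S)$ is a Brown category.
\end{theorem}

In applications one can sometimes get around the hypothesis. Motivic
Landweber spectra, for instance, are constructed over a countable base and
then pulled back \cite{NSO}. But as far as we know, the following questions
have remained open.
\begin{description}
\item[Q1] Is the countability hypothesis necessary? In particular, is
$\SH(\C)$ a Brown category?
\item[Q2] For which $S$ does $\SH(S)$ at least satisfy [BRO]?
\item[Q3] Do the answers change after completing at a prime $p$?
\end{description}

There is a good reason to ask Q3. By the rigidity theorem of R\"ondigs and
{\O}stv{\ae}r \cite{RO}, the morphism groups between compact objects of the
$p$--complete category $\SH(\C)^\wedge_p$ can be computed over countable
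algebraically closed subfields of $\C$. Hence they are all countable, and
the cellular part of $\SH(\C)^\wedge_p$ is a Brown category. One might hope
that the whole category is one too. Our main theorem answers all three
questions.

\medskip
\noindent{\bf Theorem~\ref{T:main}.}\ \ {\em
Let $S$ have size $\aleph_t$ and let $p$ be any prime. Let $\ct$ be one of
$\SH(S)$, $\SH(S)_\Q$, $\SH(S)_{(p)}$ and $\SH(S)^\wedge_p$. Then
\begin{enumerate}
\item[\rm(i)] if $t>0$, then $\pgldim\ct=t+1$ (or $\infty$, if $t$ is
infinite);
\item[\rm(ii)] {\rm[BRM]} holds in $\ct$ if and only if $t=0$; and
\item[\rm(iii)] {\rm[BRO]} holds in $\ct$ if and only if $t\leq1$.
\end{enumerate}}
\medskip

Thus Theorem~\ref{T:voev} has an exact converse. Over $\C$ or $\mathbb R$,
none of the four categories is a Brown category, and for each of them [BRO]
is equivalent to the continuum hypothesis.

The upper bound in (i), and with it the two ``if'' statements, follows from
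the theorems quoted above by counting. The lower bound and the two ``only
if'' statements are new.

The idea comes from \cite{CKN}. There, cardinality produces a non-zero
class in a group $\dlim3$. Since the ring is hereditary, this class must be
hit by a differential from a group $\dlim1$. The source of the differential
is an extension
\[
0\ri\y N\ri F\ri\y M\ri0,
\]
and the standard $t$--structure is used to show that $F$ is not of the form
$\y Y$. To run this argument for motivic spectra, we have to free it from
rings, global dimension and $t$--structures. We replace them by a condition
on a family of maps $f_i:a_i\ri c$ of compact objects, which we call
\emph{independence} (Definition~\ref{D:ind}). Proposition~\ref{P:dim} and
Theorem~\ref{T:bro} combine to give the following.

\medskip
\noindent{\bf Criterion.}\ \ {\em
Suppose that $\ct^c$ contains an independent family of $\aleph_t$ maps,
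with $t$ finite. Then $\pgldim\ct\geq t+1$. If $t\geq2$, then {\rm[BRO]}
fails in $\ct$.}
\medskip

Independence can be checked after applying any exact functor, so we never
need to compute a morphism group in $\SH(S)$. Rationally, a transcendence
basis of a residue field of $S$ gives an independent family. Modulo $p$
this family may vanish. In its place we use abelian surfaces, obtained by
gluing a fixed elliptic curve to a varying one along a subgroup of order
$p$. So it is the moduli of varieties that cause the failure in
$\SH(\C)^\wedge_p$.

Cardinality enters only through Kuratowski's free set theorem \cite{Kur}.
Lower bounds for homological dimension by combinatorics of this kind go
back to Osofsky \cite{Osofsky} and Mitchell \cite{Mitchell}; see Aoki
\cite{Aoki} for a recent use of cup products in this setting. The use of a
free triple to build a non-realisable object of size $\aleph_2$ is familiar
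from Wehrung's work \cite{Wehrung} on dimension groups.

We close with a second application of the criterion. Artin and Mazur
\cite{AM} work with inverse systems in the homotopy category of spaces. The
question of whether every such system is isomorphic to a strictly
commutative one goes back to Edwards and Hastings \cite{EH}.
Theorem~\ref{T:pro} gives a counterexample.

\section{Pure global dimension: independent families}\label{S1}

\begin{defin}\label{D:ind}
Let $(f_i:a_i\ri c)_{i\in I}$ be a family of maps in an additive category,
and let $\lambda\subset I$ be finite and non-empty. A map $b\ri c$ is
\emph{$\lambda$--negligible} if it is a finite sum of maps, each of which
factors through
\begin{enumerate}
\item[(a)] some $f_l$ with $l\notin\lambda$, or
\item[(b)] some endomorphism $f_iu$ of $c$, with $i\in I$ and
$u:c\ri a_i$.
\end{enumerate}
A \emph{witness} for $\lambda$ is a map $g:b\ri c$ that factors through
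$f_i$ for every $i\in\lambda$ and is not $\lambda$--negligible. The family
is \emph{independent} if every $\lambda$ has a witness.
\end{defin}

A family that is independent in a full subcategory is clearly independent
in the ambient category. The next lemma is the reason the notion is easy to
use.

\begin{lemma}\label{L:transfer}
Let $\Phi:\cc\ri\cc'$ be an exact functor of triangulated categories, and
let $(f_i:a_i\ri c)$ be a family in $\cc$. If $(\Phi f_i)$ is independent
in $\cc'$, then $(f_i)$ is independent in $\cc$.
\end{lemma}

\begin{proof}
Given $\lambda$, form a triangle
\[
b\ri c\oplus\bigoplus_{i\in\lambda}a_i\ri\bigoplus_{i\in\lambda}c
\ri\Sigma b,
\]
where the $i$th component of the middle map is $1$ on $c$, is $-f_i$ on
$a_i$, and is zero on the other summands. Let $g:b\ri c$ be the first
component of the first map. It factors through each $f_i$ with
$i\in\lambda$. Since $\Phi$ is exact, any map that factors through all
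these $\Phi f_i$ factors through $\Phi g$. If $g$ were
$\lambda$--negligible, then so would be $\Phi g$, and so would be every map
factoring through it. Then $\lambda$ would have no witness in $\cc'$.
\end{proof}

We include a proof of Kuratowski's theorem, in the form in which we need
it.

\begin{lemma}\label{L:free}
Let $n\geq1$ and $|I|\geq\aleph_{n-1}$. Suppose that a finite set
$\nu(\mu)\subset I$ is given for each finite $\mu\subset I$. Then there is
an $n$--element set $\lambda\subset I$ such that
\[
\nu(\mu)\cap\lambda\subseteq\mu\qquad\text{for all }\mu\subseteq\lambda.
\]
\end{lemma}

\begin{proof}
If $n=1$, take any point outside $\nu(\emptyset)$. If $n>1$, choose
$I'\subset I$ of cardinality $\aleph_{n-2}$. There is a point $i$ that lies
neither in $I'$ nor in any $\nu(\mu)$ with $\mu\subset I'$. By induction,
the function
\[
\mu\longmapsto\big(\nu(\mu)\cup\nu(\mu\cup\{i\})\big)\cap I'
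\]
has a suitable $(n-1)$--element set $\lambda'\subset I'$. Take
$\lambda=\lambda'\cup\{i\}$.
\end{proof}

We call such a set $\lambda$ \emph{free} for $\nu$. Note that
$\lambda\not\subseteq\nu(\mu)$ for every proper subset $\mu$ of a free set
$\lambda$. The following lemma is also standard.

\begin{lemma}\label{L:inj}
Every homological functor has injective dimension at most $\pgldim\ct$ in
$\Modtc$.
\end{lemma}

\begin{proof}
Suppose that $d=\pgldim\ct$ is finite and that $C^0$ is homological. Choose
exact sequences $0\ri C^j\ri J^j\ri C^{j+1}\ri0$ with $J^j$ injective. A
triangle in $\ct^c$ gives a long exact sequence of representable functors,
so injective objects are homological. By induction all the $C^j$ are
homological. Therefore
\[
\Ext^1(C^{d+1},C^d)=\Ext^{d+1}(C^{d+1},C^0)=0,
\]
and $C^d$ is a summand of $J^d$.
\end{proof}

\begin{notation}\label{N:w}
Until the end of Section~\ref{S2}, we fix an independent family
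$(f_i:a_i\ri c)_{i\in I}$ in $\ct^c$ and a total order on $I$. The letter
$\mu$ denotes a finite subset of $I$, and $a_\mu=\bigoplus_{i\in\mu}a_i$.

Given $\lambda$, consider the maps $f_l$ with $l\notin\lambda$, together
with the non-zero endomorphisms $f_iu$ of Definition~\ref{D:ind}(b). They
define a single map from a coproduct to $c$. Let
\[
w_\lambda:c\ri N_\lambda
\]
be the map to its cone. If $b$ is compact, then a map $g:b\ri c$ satisfies
$w_\lambda g=0$ if and only if it is $\lambda$--negligible.
\end{notation}

\begin{prop}\label{P:dim}
If $n\geq1$ and $|I|\geq\aleph_{n-1}$, then $\pgldim\ct\geq n$.
\end{prop}

\begin{proof}
Let $N=\bigoplus_{|\lambda|=n}N_\lambda$. Let $G_\mu$ be the cokernel of
$\y a_\mu\ri\y c$, and let $G$ be the colimit of the $G_\mu$. By
Lemma~\ref{L:inj}, it suffices to show that $\Ext^n(G,\y N)\neq0$.

There is a spectral sequence with $E_2$ term $\dlim i\Ext^j(G_\mu,\y N)$,
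converging to $\Ext^{i+j}(G,\y N)$; see \cite[\S2]{CKN}. Rotating a
triangle on $a_\mu\ri c$ gives a projective resolution of $G_\mu$. Since
$\y N$ is homological, the terms with $j>0$ vanish. Hence
\[
\Ext^n(G,\y N)=\dlim nW_\mu,\qquad
W_\mu=\{v\in\ct(c,N)\mid vf_i=0\text{ for all }i\in\mu\}.
\]
We compute the derived limit by the usual complex, in which an $n$--cochain
assigns an element of $W_{\mu_0}$ to each chain
$\mu_0\subseteq\dots\subseteq\mu_n$. As $c$ is compact,
$\ct(c,N)=\bigoplus_\lambda\ct(c,N_\lambda)$. Thus a cochain has one
component for each $\lambda$, and only finitely many of them are non-zero
on any given chain.

Let $\chi_i(\mu)$ be $1$ if $i\in\mu$ and $0$ otherwise. For
$\lambda=\{i_1<\dots<i_n\}$, put
\[
e_\lambda(\mu_0,\dots,\mu_n)=
\prod_{r=1}^n\big(\chi_{i_r}(\mu_r)-\chi_{i_r}(\mu_{r-1})\big)\cdot
w_\lambda .
\]
This vanishes unless $\lambda\subseteq\mu_n\setminus\mu_0$. There are only
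finitely many such $\lambda$, and for these we have $w_\lambda f_i=0$ for
all $i\in\mu_0$. So the $e_\lambda$ are the components of a cochain $e$. It
is a cocycle, because the coefficient of $w_\lambda$ is the integral
cocycle $\delta\chi_{i_1}\cup\dots\cup\delta\chi_{i_n}$.

Suppose that $e=\delta e'$. Let $\nu(\mu)$ be the union of those $\lambda$
for which $e'_\lambda$ is non-zero on some chain of subsets of $\mu$. This
is a finite set. Choose an $n$--element set $\lambda$ that is free for
$\nu$, and a witness $g:b\ri c$ for $\lambda$. On chains of subsets of
$\lambda$, consider the cochain
\[
\varepsilon(\mu_0,\dots,\mu_{n-1})=e'_\lambda(\mu_0,\dots,\mu_{n-1})\,g
\quad\in\quad\ct(b,N_\lambda).
\]
It vanishes if $\mu_{n-1}\neq\lambda$, because $\lambda$ is free. It also
vanishes if $\mu_0\neq\emptyset$, because $g$ factors through $f_i$ for
$i\in\mu_0$.

Each permutation $\sigma$ of $\{1,\dots,n\}$ gives a maximal chain
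$\mu^\sigma$, with $\mu^\sigma_r=\{i_{\sigma(1)},\dots,i_{\sigma(r)}\}$.
Expand the sum
\[
\sum_\sigma\operatorname{sgn}(\sigma)\,(\delta\varepsilon)(\mu^\sigma).
\]
The faces that omit $\emptyset$ or $\lambda$ contribute zero, as we have
just seen. The other faces cancel in pairs. So the sum is zero. On the
other hand, $(\delta\varepsilon)(\mu^\sigma)=e_\lambda(\mu^\sigma)g$ is
$w_\lambda g$ if $\sigma$ is the identity, and is zero otherwise. Hence
$w_\lambda g=0$, which contradicts the choice of $g$.
\end{proof}

\section{A homological functor that is not representable}\label{S2}

We keep Notation~\ref{N:w}. In this section $\lambda$ always has three
elements, and $N=\bigoplus_{|\lambda|=3}N_\lambda$. Form the triangle
\[
\Sigma^{-1}c\xrightarrow{\ \iota\ }M\xrightarrow{\ \partial\ }
\bigoplus_{i\in I}a_i\xrightarrow{\ (f_i)\ }c,
\]
and let $K$ be the image of $\y\partial$, which is also the cokernel of
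$\y\iota$. For compact $d$, an element of $K(d)$ is a finitely supported
family $h=(h_i:d\ri a_i)$ with $\sum f_ih_i=0$. Let $K_\mu\subseteq K$
consist of the families supported in $\mu$.

\begin{lemma}\label{L:K}
The functor $K_\mu$ is generated by a single element $\kappa_\mu$. For each
homological functor $H$, the sequence
\[
H(c)\ri\prod_{i\in\mu}H(a_i)\ri\Hom(K_\mu,H)\ri0
\]
is exact. Here the first map takes $u$ to $(uf_i)$, and the second takes
$(v_i)$ to the morphism $h\mapsto\sum v_ih_i$.
\end{lemma}

\begin{proof}
Choose a triangle
$\Sigma^{-1}c\ri M_\mu\xrightarrow{\kappa_\mu}a_\mu\ri c$ in $\ct^c$. Then
$K_\mu$ is the image of $\y\kappa_\mu$, and so is the cokernel of
$\y\Sigma^{-1}c\ri\y M_\mu$. Hence $\Hom(K_\mu,H)$ is the kernel of
$H(M_\mu)\ri H(\Sigma^{-1}c)$. Now use the long exact sequence of $H$.
\end{proof}

\begin{remark}
We can now see the differential of \cite{CKN}. Taking $H=\y N$ gives an
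exact sequence of inverse systems
\[
0\ri W_\mu\ri\ct(c,N)\ri\prod_{i\in\mu}\ct(a_i,N)\ri\Hom(K_\mu,\y N)\ri0.
\]
The two middle systems have no higher derived limits. This is our
substitute for the ring being hereditary. It yields an isomorphism
\[
\dlim1\Hom(K_\mu,\y N)\ \cong\ \dlim3W_\mu .
\]
If $|I|\geq\aleph_2$, the right-hand side is non-zero by the proof of
Proposition~\ref{P:dim}. An element of the left-hand side defines an
extension of $K$ by $\y N$, which we may pull back to $\y M$. Having no
$t$--structure, we must analyse the middle term by hand, and so we write
down such an extension explicitly.
\end{remark}

\begin{construction}\label{C:F}
For $\lambda=\{i_1<i_2<i_3\}$ and $h\in K(d)$, define
$q_\lambda(h):d\ri N_\lambda$ by
\[
q_\lambda(h)=
\begin{cases}
w_\lambda f_{i_3}h_{i_3}&\text{if }h_{i_1}=0,\\
0&\text{otherwise.}
\end{cases}
\]
Since $\sum f_ih_i=0$, and $w_\lambda f_l=0$ for $l\notin\lambda$, we have
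\begin{equation}\label{E:two}
w_\lambda f_{i_3}h_{i_3}=0\qquad\text{if }h_{i_1}=h_{i_2}=0.
\end{equation}
It follows that
\begin{equation}\label{E:zero}
q_\lambda(h)=0\qquad\text{if }h_{i_2}=0\text{ or }h_{i_3}=0.
\end{equation}
The function $q_\lambda$ is not additive. However, if
$\lambda\not\subseteq\mu$, then its restriction to $K_\mu$ is a morphism
$K_\mu\ri\y N_\lambda$ in $\Modtc$. Indeed, the restriction is
$h\mapsto w_\lambda f_{i_3}h_{i_3}$ if $i_1\notin\mu$, and it is zero if
$i_2\notin\mu$ or $i_3\notin\mu$.

Define $F\subseteq\y M\times\prod_\lambda\y N_\lambda$ by
\[
F(d)=\big\{(m,(n_\lambda))\ \big|\ n_\lambda=q_\lambda(\partial m)
\text{ for all but finitely many }\lambda\big\}.
\]
Any finite number of elements of $K$ lie in a common $K_\mu$, and $\mu$
contains only finitely many $\lambda$. Hence $F$ is an additive subfunctor.
Projection to the first factor gives an exact sequence
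\[
0\ri\y N\ri F\ri\y M\ri0 .
\]
The outer terms are homological, and therefore so is $F$.
\end{construction}

\begin{theorem}\label{T:bro}
If $|I|\geq\aleph_2$, then $F$ is not isomorphic to $\y Y$ for any
$Y\in\ct$. Thus {\rm[BRO]} fails in any compactly generated triangulated
category whose compact objects contain an independent family of at least
$\aleph_2$ maps.
\end{theorem}

\begin{proof}
Suppose that $F\cong\y Y$. The element $(\iota,0)$ of $F(\Sigma^{-1}c)$ is
then a map $\Sigma^{-1}c\ri Y$. It vanishes on each $\Sigma^{-1}a_i$, and
so it factors through $\iota$. We obtain a morphism
\[
\theta=\big(\theta_0,(\theta_\lambda)\big):\y M\ri F,
\qquad\theta_0(\iota)=\iota,\quad\theta_\lambda(\iota)=0.
\]
We will show that there is no such morphism. Note that $\theta_0$ need not
be the identity, so it is not enough to show that the extension does not
split.

The morphisms $\theta_0-1$ and $\theta_\lambda$ kill $\iota$, and hence
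descend to $K$. Write $z:K\ri\y M$ and
$\bar\theta_\lambda:K\ri\y N_\lambda$ for the induced morphisms, and put
\[
\tau=1+\partial z:K\ri K .
\]
Since $\theta$ takes values in $F$, each element $h$ of $K$ satisfies
$\bar\theta_\lambda(h)=q_\lambda(\tau h)$ for all but finitely many
$\lambda$.

We first describe $\tau$ on each $K_\mu$. By Lemma~\ref{L:K}, applied to
$H=\y M$, there are maps $v_i^\mu:a_i\ri M$, for $i\in\mu$, such that
$z(h)=\sum v_i^\mu h_i$ on $K_\mu$. Write $v_i$ for $v_i^{\{i\}}$. If
$i\in\mu$, then $v_i^\mu$ and $v_i$ induce the same morphism on
$K_{\{i\}}$. By Lemma~\ref{L:K} again,
\begin{equation}\label{E:v}
v_i^\mu=v_i+u_i^\mu f_i\qquad\text{for some }u_i^\mu:c\ri M .
\end{equation}

For each $\mu$, choose a finite set $\nu(\mu)\subset I$ that contains
\begin{enumerate}
\item[(a)] the set $\mu$;
\item[(b)] the supports of the families $\partial v_i^\mu\in K(a_i)$, for
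$i\in\mu$; and
\item[(c)] each of the finitely many $\lambda$ with
$\bar\theta_\lambda(\kappa_\mu)\neq q_\lambda(\tau\kappa_\mu)$.
\end{enumerate}
By (a) and (b), $\tau$ takes $K_\mu$ into $K_{\nu(\mu)}$. If
$\lambda\not\subseteq\nu(\mu)$, then $q_\lambda\tau$ is therefore a
morphism on $K_\mu$. By (c) it agrees with $\bar\theta_\lambda$ on the
generator. Hence
\begin{equation}\label{E:agree}
\bar\theta_\lambda=q_\lambda\tau\text{ on }K_\mu
\qquad\text{whenever }\lambda\not\subseteq\nu(\mu).
\end{equation}

By Lemma~\ref{L:free} there is a three-element set $\lambda$ that is free
for $\nu$. To lighten the notation, call its elements $1<2<3$. Choose a
witness
\[
g=f_1g_1=f_2g_2=f_3g_3:b\ri c,
\]
and regard each $g_i$ as a family supported at $i$. Then
\[
g_2-g_1\in K_{\{1,2\}}(b),\qquad g_1-g_3\in K_{\{1,3\}}(b),\qquad
g_3-g_2\in K_{\{2,3\}}(b).
\]
Since $\lambda$ is free, \eqref{E:agree} applies to all three elements, and
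their images under $\tau$ vanish at the indices $3$, $2$ and $1$
respectively. By \eqref{E:zero}, the morphism $\bar\theta_\lambda$ kills
the first two. The three elements add up to zero, so it kills the third as
well. This says that
\begin{equation}\label{E:last}
w_\lambda f_3\,\big(\tau(g_3-g_2)\big)_3=0 .
\end{equation}

Now put $u=u_3^{\{2,3\}}-u_2^{\{2,3\}}$. By \eqref{E:v},
\[
\tau(g_3-g_2)=(g_3-g_2)+(\partial v_3)g_3-(\partial v_2)g_2+(\partial u)g .
\]
We compute the contribution of each of the four terms to \eqref{E:last}.
The first contributes $w_\lambda f_3g_3=w_\lambda g$. The family
$\partial v_3$ is supported in $\nu(\{3\})$, which contains neither $1$ nor
$2$, so the second term contributes zero by \eqref{E:two}. The family
$\partial v_2$ is supported in $\nu(\{2\})$, which does not contain $3$, so
the third term contributes zero. Finally, $(\partial u)_3$ is a map
$c\ri a_3$. Thus $f_3(\partial u)_3$ is one of the endomorphisms of
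Definition~\ref{D:ind}(b), and $w_\lambda$ kills it.

We conclude that $w_\lambda g=0$, which contradicts the choice of $g$.
\end{proof}

\section{Motivic spectra}\label{S3}

Let $S$ be a non-empty noetherian scheme of finite Krull dimension and of
size $\aleph_t$. Smooth $S$--schemes are assumed to be of finite type. We
begin by listing the facts about motives that we use.

\begin{reminder}\label{R:mot}
Let $L$ be an algebraically closed field, and let $\Lambda$ be $\Q$ or
$\F_p$. We write $\DM(L;\Lambda)$ for Voevodsky's category of motives, and
$[Y]$ for the motive of a smooth $L$--scheme $Y$.
\begin{enumerate}
\item[(i)] The category $\SH(S)$ is compactly generated by the objects
$\Sigma^\infty Y_+\wedge\Gm^{\wedge n}$, with $Y$ smooth over $S$ and
$n\in\Z$. Pullback to $S_{\rm red}$ is an equivalence. See
\cite{MV,Voe98,CD}.
\item[(ii)] A morphism $\Spec L\ri S$ gives an exact, monoidal,
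coproduct-preserving functor $\Phi:\SH(S)\ri\DM(L;\Lambda)$, which takes
$\Sigma^\infty Y_+$ to $[Y_L]$. See \cite{CD}.
\item[(iii)] The graded ring
$\bigoplus_{n\in\Z}\Hom(\Lambda,\Sigma^n\Lambda(n))$ is the Milnor
$K$--theory $K^M_*(L)\otimes\Lambda$. In particular it vanishes in negative
degrees. See \cite[Lecture~5]{MVW} and \cite{Voe10}.
\item[(iv)] If $Y$ and $Z$ are smooth, projective and connected, then
\[
\Hom([Y],[Z])=CH^{\dim Z}(Y\times Z)\otimes\Lambda,\qquad
\Hom([Y],\Sigma[Z])=0,
\]
and composition is composition of correspondences. This holds in every
characteristic. See \cite[\S6]{BV} and \cite{Voe10}.
\end{enumerate}
In $\SH(S)_\Q$ and $\SH(S)_{(p)}$, the morphism groups between the
generators are those of $\SH(S)$, tensored with $\Q$ and $\Z_{(p)}$
respectively. Let $\Sph/p$ be the Moore spectrum, and let
$\cc_p\subseteq\SH(S)^c$ be the thick subcategory generated by the objects
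$d\wedge\Sph/p$ with $d$ compact. The $p$--complete category
$\SH(S)^\wedge_p$ is compactly generated, with $\cc_p$ as its category of
compact objects. Moreover $\cc_p$ is a full subcategory of the compact
objects of $\SH(S)_{(p)}$.
\end{reminder}

For $t=0$, the next lemma is the counting result behind
Theorem~\ref{T:voev}.

\begin{lemma}\label{L:count}
If $\ct$ is any of the four categories above, then a skeleton of $\ct^c$
has at most $\aleph_t$ morphisms.
\end{lemma}

\begin{proof}
Say that a category is \emph{bounded} if a skeleton has at most $\aleph_t$
morphisms. The thick subcategory generated by at most $\aleph_t$ objects is
bounded, provided that the graded morphism groups between these objects
have cardinality at most $\aleph_t$. Verdier quotients and idempotent
completions of bounded categories are bounded.

The category of smooth $S$--schemes is bounded, since its objects and
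morphisms are given by finitely many polynomials. Hence so is the homotopy
category of compact presheaves of spectra on it. The $S^1$--stable motivic
category is obtained from presheaves of spectra by killing a set of compact
objects, which express Nisnevich excision and $\mathbb A^1$--invariance. By
the localisation theorem of \cite{Nee92}, its compact objects form a
bounded category. The graded morphism groups between the generators of
$\SH(S)$ are sequential colimits of morphism groups in this last category.
So $\SH(S)^c$ is bounded, and the other three cases follow.
\end{proof}

\begin{notation}\label{N:k}
Until the proof of Theorem~\ref{T:main}, assume that $t>0$. A noetherian
ring $R$ has a finite filtration with quotients $R/\mathfrak p$. Each of
these is a quotient of $R/\mathfrak q$ for a minimal prime $\mathfrak q$.
It follows that one of the finitely many generic points of $S$ has a
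residue field $k$ of cardinality $\aleph_t$.

By Reminder~\ref{R:mot}(i) we may assume that $S$ is reduced. Then $k$ is
the local ring at this generic point. Let $L$ be an algebraic closure of
$k$. Choose elements $x_*$ and $(x_i)_{i\in I}$ of $k$, algebraically
independent over the prime field, with $|I|=\aleph_t$.
\end{notation}

We treat the rational case first, as it is the easier one.

\begin{prop}\label{P:rat}
The compact objects of $\SH(S)_\Q$ contain an independent family indexed by
$I$.
\end{prop}

\begin{proof}
Each $x_i$ is a unit on an open neighbourhood $U_i$ of our generic point.
It defines a map
\[
f_i:\Sigma^\infty(U_i)_+\ri\Sigma^\infty(\Gm,1).
\]
The functor $\Phi$ with $\Lambda=\Q$ factors through $\SH(S)_\Q$, and takes
$f_i$ to the symbol $\{x_i\}:\Q\ri\Sigma\Q(1)$. By Lemma~\ref{L:transfer},
it suffices to show that these symbols are independent in $\DM(L;\Q)$.

Let $\lambda=\{i_1,\dots,i_n\}$ and $b=\Sigma^{1-n}\Q(1-n)$. The symbol
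\[
g=\{x_{i_1},\dots,x_{i_n}\}\in K_n^M(L)_\Q=\Hom(b,\Sigma\Q(1))
\]
factors through $\{x_i\}$ for each $i\in\lambda$. There are no non-zero
maps $\Sigma\Q(1)\ri\Q$. So the $\lambda$--negligible maps out of $b$ form
the subgroup
\[
\sum_{l\notin\lambda}\{x_l\}\cdot K^M_{n-1}(L)_\Q .
\]

Let $k_0$ be the subfield generated by the $x_l$ with $l\notin\lambda$. The
field $k_0(x_{i_1},\dots,x_{i_n})$ has a lexicographic valuation with value
group $\Z^n$, which is trivial on $k_0$ and takes the variables to a basis.
Extend it to a valuation $v:L^\times\ri\Gamma$. For $y\neq0,1$, either one
of $v(y)$ and $v(1-y)$ is zero, or the two are equal. Hence there is a
homomorphism
\[
K_n^M(L)_\Q\ri\textstyle\bigwedge^n(\Gamma\otimes\Q),\qquad
\{y_1,\dots,y_n\}\longmapsto v(y_1)\wedge\dots\wedge v(y_n).
\]
It kills the $\lambda$--negligible maps, and it does not kill $g$.
\end{proof}

If $k$ is algebraically closed, then these symbols vanish modulo $p$. The
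family we use instead comes from the classical gluing of two elliptic
curves along a finite subgroup.

Choose elliptic curves $E_*$ and $E_i$ over $k$, with $j$--invariants $x_*$
and $x_i$. Let $E$ be the Frobenius twist $E_*^{(p)}$ if $k$ has
characteristic $p$, and let $E=E_*$ otherwise. An elliptic curve with
transcendental $j$--invariant has geometric endomorphism ring $\Z$, and in
positive characteristic it is ordinary. Isogenous curves have algebraically
dependent $j$--invariants. So over $L$ we have $\End(E)=\Z$, and there are
no non-zero homomorphisms between any two distinct curves among $E$ and the
$E_i$.

\begin{lemma}\label{L:surf}
For each $i\in I$, there are a smooth projective $k$--scheme $X_i$ and a
$k$--morphism $\varphi_i:X_i\ri E$ with the following properties. The
scheme $(X_i)_L$ is a non-empty disjoint union of abelian surfaces, and for
each of these surfaces $A$,
\begin{enumerate}
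\item[\rm(i)] the map $\varphi_i:A\ri E_L$ is a surjective homomorphism
with kernel $(E_i)_L$; and
\item[\rm(ii)] for every homomorphism $u:E_L\ri A$, the integer
$\varphi_iu\in\End(E_L)$ is divisible by $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work first over the separable closure of $k$. There $E_i$ has a subgroup
scheme isomorphic to $\mup$, and there is an isogeny $\pi:E'\ri E$ with
kernel isomorphic to $\mup$. In characteristic $p$, take the kernel of
Frobenius in $E_i$, and take the Frobenius map $E_*\ri E$ for $\pi$. In any
other characteristic, every subgroup of order $p$ is isomorphic to $\mup$,
and for $\pi$ we take the dual of an isogeny of degree $p$ out of $E$.

Let $A=(E'\times E_i)/\mup$, with $\mup$ embedded diagonally. The first
projection induces $\varphi:A\ri E$, with kernel $E_i$. The curve $E'$
embeds in $A$ with quotient $E_i/\mup$, and $\varphi$ restricts to $\pi$ on
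it. Any homomorphism $u:E_L\ri A_L$ maps to zero in this quotient, and so
lands in $E'_L$. Thus $\varphi u$ factors through $\pi$, and its degree is
divisible by $p$. Multiplication by $m$ has degree $m^2$, which proves (ii)
for $A$.

The pair $(A,\varphi)$ is defined over a finite separable extension of $k$.
Let $X_i$ be a model over that extension, regarded as a $k$--scheme. The
components of $(X_i)_L$ are the Galois conjugates of $A_L$. Since $E$ and
$E_i$ are defined over $k$, all of them satisfy (i) and (ii).
\end{proof}

\begin{prop}\label{P:tors}
For every prime $p$, the category $\cc_p$ contains an independent family
indexed by $I$.
\end{prop}

\begin{proof}
Spread $E$ out to a smooth scheme $\mathcal E$ over an open neighbourhood
of our generic point. Then spread each $\varphi_i$ out, over a smaller
neighbourhood depending on $i$. We get morphisms $\mathcal X_i\ri\mathcal E$
of smooth $S$--schemes, and hence maps
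\[
f_i:\Sigma^\infty(\mathcal X_i)_+\wedge\Sph/p\ri
\Sigma^\infty\mathcal E_+\wedge\Sph/p
\]
in $\cc_p$. Take $\Lambda=\F_p$. By Lemma~\ref{L:transfer}, it suffices to
show that $(\Phi f_i)$ is independent in $\DM(L;\F_p)$. From now on all
varieties are over $L$, and we drop the subscript.

For $Y$ smooth and projective, put $D(Y)=[Y]\oplus\Sigma[Y]$. Since $\Phi$
is monoidal and $\Phi(\Sph/p)\cong\F_p\oplus\Sigma\F_p$, we may identify
$\Phi f_i$ with $D(\varphi_i)$. By Reminder~\ref{R:mot}(iv), a map
$D(Y)\ri D(Z)$ is a triangular matrix. Taking its entry $[Y]\ri[Z]$ is
therefore compatible with composition. That entry is a correspondence
modulo $p$, and correspondences act additively and functorially on Albanese
varieties \cite{Scholl}. So we have an additive functor $\alpha$, defined
on the full subcategory of the objects $D(Y)$, whose target is the category
of abelian varieties with morphism groups $\Hom(-,-)/p$. It takes a
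disjoint union of abelian varieties to their product. For a homomorphism
$\psi$ of abelian varieties, it takes $D(\psi)$ to the class of $\psi$.

Now fix $\lambda$. For each $i\in\lambda$ choose a component $A_i$ of
$X_i$, and let $B$ be the fibre product of the $A_i$ over $E$. By
Lemma~\ref{L:surf}(i), there is an exact sequence of abelian varieties
\[
0\ri\prod_{i\in\lambda}E_i\ri B\xrightarrow{\ \psi\ }E\ri0 .
\]
The map $D(\psi)$ factors through $D(\varphi_i)$ for each $i\in\lambda$. We
claim that it is a witness.

Let $A$ be either $E$ or a component of $X_l$, with $l\notin\lambda$. Then
$\Hom(E_i,A)=0$ for all $i\in\lambda$, so every homomorphism $B\ri A$ has
the form $u\psi$ with $u:E\ri A$. For $A=E$, this shows that $\Hom(B,E)$ is
infinite cyclic, generated by $\psi$. Hence $\alpha D(\psi)\neq0$.

For $A$ a component of $X_l$, it shows that every composite $B\ri A\ri E$
through $\varphi_l$ has the form $\varphi_lu\psi$. This is divisible by $p$,
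by Lemma~\ref{L:surf}(ii). Hence $\alpha$ kills every map $D(B)\ri D(E)$
that factors through $D(\varphi_l)$. By Lemma~\ref{L:surf}(ii) again,
$\alpha$ kills every endomorphism of $D(E)$ that factors through some
$D(\varphi_i)$ with $i\in I$. Thus $\alpha$ kills all the
$\lambda$--negligible maps $D(B)\ri D(E)$, and $D(\psi)$ is not one of
them.
\end{proof}

We now drop the assumption that $t>0$.

\begin{theorem}\label{T:main}
Let $S$ have size $\aleph_t$ and let $p$ be any prime. Let $\ct$ be one of
$\SH(S)$, $\SH(S)_\Q$, $\SH(S)_{(p)}$ and $\SH(S)^\wedge_p$. Then
\begin{enumerate}
\item[\rm(i)] if $t>0$, then $\pgldim\ct=t+1$ (or $\infty$, if $t$ is
infinite);
\item[\rm(ii)] {\rm[BRM]} holds in $\ct$ if and only if $t=0$; and
\item[\rm(iii)] {\rm[BRO]} holds in $\ct$ if and only if $t\leq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $t$ is finite, then Lemma~\ref{L:count} and Theorem~\ref{T:GJ} give
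$\pgldim\ct\leq t+1$. By Theorem~\ref{T:NB}, it follows that [BRM] holds
for $t=0$ and that [BRO] holds for $t\leq1$.

Suppose that $t>0$. Then $\ct^c$ contains an independent family of
$\aleph_t$ maps. For $\SH(S)_\Q$ this is Proposition~\ref{P:rat}. In the
other three cases $\cc_p$ is a full subcategory of $\ct^c$, and we use
Proposition~\ref{P:tors}. Now Proposition~\ref{P:dim} gives
$\pgldim\ct\geq n$ for every integer $n\leq t+1$, which proves (i). In
particular $\pgldim\ct\geq2$, so [BRM] fails by Theorem~\ref{T:NB}. If
$t\geq2$, then [BRO] fails by Theorem~\ref{T:bro}.
\end{proof}

\begin{remark}
When $S=\Spec k$, the maps $f_i$ of Proposition~\ref{P:rat} are maps
between motivic spheres, and they are defined integrally. So the theorem
also holds, with the same proof, for the cellular subcategories of $\SH(k)$
and $\SH(k)_\Q$. As we saw in the Introduction, it does not hold for the
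cellular subcategory of $\SH(\C)^\wedge_p$. Thus non-cellular objects
cannot be avoided in Proposition~\ref{P:tors}.
\end{remark}

\section{Pro-homotopy types}\label{S4}

A \emph{pro-homotopy type} is a pro-object in the homotopy category of CW
complexes. We call it \emph{rigidifiable} if it is isomorphic, as such a
pro-object, to the image of a strictly commutative cofiltered diagram of
spaces.

\begin{theorem}\label{T:pro}
There is a pro-homotopy type that is not rigidifiable. Its terms may be
chosen connected, with homotopy groups only in degrees $3$ and $4$.
\end{theorem}

\begin{proof}
Let $\cc$ be the stable $\infty$--category of spectra whose homotopy groups
have cardinality at most $\aleph_2$. Let $\ct$ be the homotopy category of
exact functors from $\cc$ to spectra. It is compactly generated, and
$\ct^c$ is the opposite of the homotopy category of $\cc$. For $Y\in\ct$,
the functor $\y Y$ is $Z\mapsto\pi_0Y(Z)$.

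Let $I=\omega_2$, and let $V$ be the $\F_2$--vector space with basis the
finite non-empty subsets of $I$. Let $e_i:V\ri V$ be the coordinate
projection onto the span of the subsets that contain $i$. Write $\beta$ for
the Bockstein, and consider the maps of Eilenberg--Mac\,Lane spectra
\[
f_i=\beta e_i:HV\ri\Sigma HV .
\]
They form an independent family in the opposite category $\ct^c$. To see
this, let $g:HV\ri\Sigma H\F_2$ be the coordinate at $\lambda$ followed by
$\beta$. It factors through $f_i$ for each $i\in\lambda$. On the summand
$H\F_2$ of $HV$ indexed by $\lambda$, the map $g$ is non-zero, while $f_l$
vanishes for $l\notin\lambda$. And there are no non-zero maps
$\Sigma HV\ri HV$. So $g$ is a witness for $\lambda$.

Let $F$ be the functor of Construction~\ref{C:F}. Let $\mathcal U$ be the
class of spectra in $\cc$ with homotopy groups only in degrees $0$ and $1$.
The object $M$ is a filtered colimit of functors corepresented by cofibres
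of maps $HV\ri\bigoplus_{i\in\mu}\Sigma HV$. Each $N_\lambda$ is a filtered
colimit of functors corepresented by fibres of such maps. All these
cofibres and fibres lie in $\mathcal U$. Hence $\y M$ and $\y N$ are
generated by their values on $\mathcal U$, and so is their extension $F$.

The category of elements of the homological functor $F$ is filtered. Since
$\mathcal U$ is closed under finite sums, the elements defined on objects
of $\mathcal U$ form a cofinal subcategory. Thus
\[
F\cong\varinjlim\nolimits_s\,[Z_s,-]
\]
for a cofiltered diagram $(Z_s)$ in the homotopy category of spectra, with
all $Z_s\in\mathcal U$. Put $P_s=\Omega^\infty\Sigma^3Z_s$.

For a space $X$, let $\widetilde X$ be the fibre of
$\Sigma^\infty X_+\ri\Sph$, and put
$R(X)=\Sigma^{-3}\tau_{\leq4}\widetilde X$. By the Freudenthal suspension
theorem $R(P_s)\cong Z_s$, naturally in $s$. Suppose that $(P_s)$ is
isomorphic to the image of a strict diagram $(X_r)$. Then $(Z_s)$ and
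$(R(X_r))$ are isomorphic pro-objects in the homotopy category of spectra.
The second diagram is coherent, so we can form the exact functor
\[
Y=\varinjlim\nolimits_r\,\operatorname{map}(R(X_r),-)
\]
on $\cc$. It satisfies $\y Y\cong F$, which contradicts
Theorem~\ref{T:bro}.
\end{proof}

\end{document}
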